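\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsfonts, amsthm, amssymb, mathtools}
\usepackage{array}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\meet}{\land}
\newcommand{\true}{\mathrm{true}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Sub}{\mathrm{Sub}}
\newcommand{\Stab}{\mathrm{Stab}}
\newcommand{\subob}{\rightarrowtail}
\newcommand{\newtopic}{\vspace{12pt}}

\title[Hyperconnected Quotients via Monic Families]{A Short Proof of the Internal Parameterization of Hyperconnected Quotients}
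\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hora proved that the hyperconnected quotients of a topos are classified by the internal filters of its local state classifier, the colimit of all its monomorphisms. We derive this theorem from a single equation about finite jointly monic families. The local state classifier is the universal solution of the equation among internal semilattices, and the solutions in the subobject classifier are the hyperconnected quotients. We also construct the local state classifier of a Grothendieck topos as one coequalizer, without sites or sheafification.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{SecIntro}

The first of Lawvere's open problems \cite{Law} asks whether a Grothendieck topos can have a proper class of quotients, or whether quotients can instead be described by structures inside the topos, as subtoposes are by Lawvere--Tierney topologies. Kamio and Hora \cite{KH24} show that a proper class can occur. For \emph{hyperconnected} quotients, however, an internal description exists. It is given by the following theorem of Hora \cite[Theorem 4.1]{Hor24}, in which a \emph{local state classifier} is a colimit of all the monomorphisms of the topos.

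\begin{theorem*}[\ref{MainTheorem}]
Suppose that a topos $\E$ admits a local state classifier $\Xi$, as every Grothendieck topos does. Then there are bijections between
\begin{enumerate}
    \item the hyperconnected quotients of $\E$,
    \item the internal filters of $\Xi$, and
    \item the internal semilattice homomorphisms $\Xi\to\Omega$.
\end{enumerate}
\end{theorem*}

This paper gives a simpler proof of the whole statement, including the semilattice structure of $\Xi$ and its existence in Grothendieck toposes.

\newtopic
The idea can be seen in group actions. If equivariant maps $f_1,\dots,f_n$ are jointly injective, then a group element fixes $x$ exactly when it fixes every $f_i(x)$:
\begin{equation}\label{EqStab}
\Stab(x)=\Stab(f_1(x))\cap\dots\cap\Stab(f_n(x)).
\end{equation}
This equation makes sense for a family of morphisms $v_X\colon X\to M$ into any internal semilattice $M$ of any topos, and we call its solutions \emph{valuations}. We show that $\Xi$ carries the universal valuation (Proposition \ref{PropUniversal}), and that valuations in $\Omega$ are the same as hyperconnected quotients (Proposition \ref{PropCorrespondence}). The bijection between (1) and (3) is the composite of these two facts.

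The original proof first matches all morphisms $\Xi\to\Omega$ with ``coherent families'' of subobjects. It then cuts this correspondence down, using separate lemmas on monomorphisms, on products, and on the order of $\Xi$. Here those steps are replaced by one equation, which is verified for all $n$ at once and applied by choosing $f_1,\dots,f_n$. The order of $\Xi$ plays no part in the bijection between (1) and (3), and the theorem that coalgebras for a left exact comonad form a topos is not needed.

A second simplification concerns the existence of $\Xi$ in a Grothendieck topos, which Menni \cite{Men25} regards as the main technical result of \cite{Hor24}. We obtain $\Xi$ from a single object $B$, by identifying any two embeddings of the same object into $B$. Figure \ref{FigComparison} compares the two proofs.

\begin{figure}[ht]
\centering
\small
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{>{\raggedright\arraybackslash}m{2.7cm}|>{\raggedright\arraybackslash}m{4.7cm}|>{\raggedright\arraybackslash}m{3.8cm}}
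 & in \cite{Hor24} & here\\ \hline
existence of $\Xi$ & sheafification of a presheaf of quotients on a site, or pointwise Kan extensions & one coequalizer\\ \hline
semilattice laws & one diagram chase per axiom & one calculation, which also gives the equation\\ \hline
from a quotient to a homomorphism & coherence lemma and product lemma & two inclusions of subobjects\\ \hline
from a homomorphism to a quotient & product lemma, order lemma, upward closure & three uses of the equation\\ \hline
the quotient is a topos & theorem on left exact comonads & coreflect $\Omega$ and $Y^X$
\end{tabular}
\caption{The steps of the two proofs}
\label{FigComparison}
\end{figure}

\newtopic
The closest earlier work is \cite{Hor24} itself, which contains the only proof of the theorem known to us. (We have not seen the seminar talk by Johnstone mentioned in \cite{Hor25}.) The definition of $\Xi$, its meet, and the resulting bijections are Hora's. We also keep three of his ideas: to regard characteristic morphisms as a cocone, to derive semilattice laws from monomorphisms between products, and to reach an arbitrary morphism through its graph \cite[Lemma 4.9]{Hor24}. Our equation combines conditions on monomorphisms and on products that occur separately there and in Menni's ``singularity gauges'' \cite{Men25}.

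Some ingredients are older. Rosenthal \cite{Ros82} describes the hyperconnected quotients of a Grothendieck topos by means of quotients of generators, which also enter our object $B$. Menni \cite{Men25} points out that, for presheaves, the semilattice $\Xi$ already appears in \cite{Law89}. The arguments of Lemma \ref{LemRecognition} and Appendix \ref{AppFilter} are standard and are included for completeness. Proposition \ref{PropCorrespondence} is analogous to the correspondence between left exact preradicals and hereditary pretorsion classes of modules \cite[Chapter VI]{Ste75}. What we add is the organization of the proof around valuations and the coequalizer construction. No result of the papers just discussed is used in the proof.

\subsection*{Overview}
Section \ref{SecPrelim} describes hyperconnected quotients by a closure property. Section \ref{SecLSC} constructs $\Xi$ and proves its universal property as a semilattice. Section \ref{SecMain} proves the theorem. Section \ref{SecExamples} gives two examples, and section \ref{SecConclusion} records where each hypothesis is used. Appendix \ref{AppFilter} relates filters to homomorphisms.

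\section{Terminology and preliminaries}\label{SecPrelim}

A \emph{topos} is a finitely complete cartesian closed category with a subobject classifier $\Omega$. Local smallness is assumed only for Grothendieck toposes. A \emph{semilattice} is an idempotent commutative monoid, written with $\meet$ and $\top$. Morphisms $X\to\Omega$ correspond to subobjects of $X$. Under this correspondence, precomposition is pullback, and the semilattice operations of $\Omega$ are intersection and the whole subobject.

\subsection{Monic families}

\begin{definition}[Monic family]
A \emph{monic family} out of $X$ is a finite family of morphisms $(f_i\colon X\to X_i)_{i=1}^n$, with $n\geq 0$, for which $\langle f_1,\dots,f_n\rangle\colon X\to X_1\times\dots\times X_n$ is monic. A full subcategory is \emph{closed under monic families} if it contains $X$ whenever it contains all the $X_i$ of such a family.
\end{definition}

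A single monomorphism is a monic family. So are the legs of a finite limit cone, and the pair $(\id,f)$ for any morphism $f$. A full subcategory is closed under monic families exactly when it is closed under finite products and subobjects.

\subsection{Hyperconnected quotients}

\begin{definition}[Hyperconnected quotient]
A geometric morphism $p\colon\E\to\F$ between toposes is \emph{hyperconnected} if $p^*$ is fully faithful and its essential image is closed under subobjects in $\E$ \cite[A4.6]{Joh02}. As in \cite{Hor24}, two such morphisms are identified when these essential images coincide. A \emph{hyperconnected quotient} of $\E$ is thus a replete full subcategory that arises as such an essential image.
\end{definition}

Recall that a \emph{coreflection} of $X$ into a full subcategory $\Q$ is a morphism $\epsilon_X\colon GX\to X$ with $GX\in\Q$, through which every morphism from an object of $\Q$ to $X$ factors uniquely.

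\begin{lemma}[Recognition of hyperconnected quotients]\label{LemRecognition}
A replete full subcategory $\Q$ of a topos $\E$ is a hyperconnected quotient if and only if it is coreflective and closed under monic families. In that case, the coreflections $\epsilon_X\colon GX\to X$ are monic.
\end{lemma}
\begin{proof}
The conditions are necessary, since $p^*$ is a fully faithful left adjoint that preserves finite products and whose essential image is closed under subobjects.

Conversely, assume the conditions. Then $\Q$ is closed under finite limits and subobjects in $\E$. So the inclusion is left exact, and an object of $\Q$ has the same subobjects in $\Q$ as in $\E$. For $X,Y,Z\in\Q$, there are bijections
\[
\Q(Z,G\Omega)\cong\E(Z,\Omega)\cong\Sub(Z),\qquad
\Q(Z,G(Y^X))\cong\E(Z,Y^X)\cong\Q(Z\times X,Y),
\]
natural in $Z$. Hence $\Q$ is a topos, and the inclusion and its right adjoint $G$ form a hyperconnected geometric morphism.

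Finally, for any $X\in\E$, the kernel pair $k_1,k_2\colon K\to GX$ of $\epsilon_X$ is a monic family, so $K\in\Q$. The uniqueness of factorizations through $\epsilon_X$ gives $k_1=k_2$. Thus $\epsilon_X$ is monic.
\end{proof}

\section{Local state classifier}\label{SecLSC}

\subsection{Definitions}

By a \emph{cocone} with vertex $A$ we mean a family of morphisms $\psi_X\colon X\to A$, one for each object $X$ of $\E$, such that $\psi_Y\, m=\psi_X$ for every monomorphism $m\colon X\subob Y$.

\begin{definition}[Local state classifier {\cite[Definition 3.4]{Hor24}}]
A \emph{local state classifier} is a cocone $\xi_X\colon X\to\Xi$ such that every cocone $\psi_X\colon X\to A$ has the form $\psi_X=h\,\xi_X$ for a unique $h\colon\Xi\to A$.
\end{definition}

Replacing monomorphisms by monic families gives the central notion of this paper.

\begin{definition}[Valuation]
Let $M$ be an internal semilattice in $\E$. A \emph{valuation} in $M$ is a family of morphisms $v_X\colon X\to M$, one for each object $X$, such that
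\begin{equation}\label{EqV}
v_X=v_{X_1}f_1\meet\dots\meet v_{X_n}f_n \tag{V}
\end{equation}
for every monic family $(f_i\colon X\to X_i)_{i=1}^n$. The empty meet is $\top$.
\end{definition}

\subsection{The case of a Grothendieck topos}

We use textbook properties of a Grothendieck topos (see \cite[Chapters III, IV and Appendix]{MM92}). It is locally small, cocomplete and well-powered, it has images and a small generating family, and its coproduct injections are monic. Each object has only a set of quotients, since these are determined by their kernel pairs.

We also use \emph{gluing}: if subobjects $U_\lambda\subseteq X$ are jointly epic, then morphisms $U_\lambda\to A$ that agree on pairwise intersections extend uniquely to $X$. Indeed, the epimorphism $\coprod_\lambda U_\lambda\to X$ is the coequalizer of its kernel pair, which is $\coprod_{\lambda,\mu}U_\lambda\cap U_\mu$.

\begin{proposition}[Construction as a coequalizer]\label{PropExistence}
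A Grothendieck topos admits a local state classifier.
\end{proposition}
\begin{proof}
Let $B$ be the coproduct of all quotients of the members of a small generating family. Call an object \emph{embeddable} if it has a monomorphism into $B$. The embeddable subobjects of any object $X$ are jointly epic, since they include the image of every morphism from a generator to $X$.

Let $q\colon B\to\Xi$ be the joint coequalizer of all parallel pairs of monomorphisms $U\rightrightarrows B$. This is a small colimit, because it suffices to let $U$ range over the subobjects of $B$. For embeddable $U$, the morphism $q_U=q\,m$ does not depend on the choice of $m\colon U\subob B$. In particular, $q_U$ restricts to $q_V$ along any monomorphism $V\subob U$. So the morphisms $q_U$ on the embeddable subobjects $U$ of $X$ glue to a morphism $\xi_X\colon X\to\Xi$, and $\xi_B=q$.

For a monomorphism $j\colon X\subob Y$, both $\xi_Y\, j$ and $\xi_X$ restrict to $q_U$ on each embeddable $U\subseteq X$. They are therefore equal, and $\xi$ is a cocone.

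Let $\psi$ be any cocone. Then $\psi_B\, m=\psi_U$ for every $m\colon U\subob B$, so $\psi_B=h\,q$ for a unique $h$. On an embeddable $U\subseteq X$, the morphism $h\,\xi_X$ restricts to $h\,q\,m=\psi_U$, and so does $\psi_X$. Hence $h\,\xi_X=\psi_X$ for all $X$. The case $X=B$ shows that no other $h$ has this property.
\end{proof}

\subsection{The universal valuation}

\begin{proposition}[Universal property of $\Xi$ as a semilattice]\label{PropUniversal}
A local state classifier $\Xi$ of a topos has a unique internal semilattice structure with
\begin{equation}\label{EqMeet}
\top=\xi_{\1},\qquad {\meet}\circ(\xi_X\times\xi_Y)=\xi_{X\times Y}\quad\text{for all }X,Y.
\end{equation}
For every internal semilattice $M$, the assignment $h\mapsto(h\,\xi_X)_X$ is a bijection from the homomorphisms $\Xi\to M$ to the valuations in $M$.
\end{proposition}
\begin{proof}
\emph{The operations.} Taking the product with a fixed object is a left adjoint, so it preserves the colimit $\Xi$, whatever the size of the diagram. Applying this to one factor at a time gives:
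\begin{equation}\label{EqEpic}
\text{the morphisms }\xi_{X_1}\times\dots\times\xi_{X_n}\text{ into }\Xi^n\text{ are jointly epic.}
\end{equation}
The morphisms $\xi_{X\times Y}$ are compatible with monomorphisms in each variable. For fixed $X$, they therefore factor uniquely through $X\times\Xi$. By uniqueness, these factorizations are compatible with monomorphisms in $X$, so they factor uniquely through $\Xi\times\Xi$. Thus \eqref{EqMeet} defines $\top$ and $\meet$.

\emph{The equations.} Let $(f_i\colon X\to X_i)_{i=1}^n$ be a monic family, and let $t$ be a term in $\top$ and $\meet$ in which exactly the variables $a_1,\dots,a_n$ occur. Reading $a_i$ as $f_i$, $\top$ as $X\to\1$, and $\meet$ as the pairing $\langle-,-\rangle$ turns $t$ into a morphism $w\colon X\to W$. Every $f_i$ factors through $w$, so $w$ is monic. Hence
\begin{equation}\label{EqTerm}
t(\xi_{X_1}f_1,\dots,\xi_{X_n}f_n)=\xi_W\,w=\xi_X,
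\end{equation}
where the first equality follows from \eqref{EqMeet} by induction on subterms.

The right-hand side does not depend on $t$. Taking the $f_i$ to be the projections of a product and using \eqref{EqEpic}, we see that terms with the same variables define the same operation on $\Xi$. Each semilattice axiom equates two such terms, so $\Xi$ is a semilattice. For $t=a_1\meet\dots\meet a_n$, equation \eqref{EqTerm} says that $\xi$ is a valuation.

\emph{Universality.} A homomorphism carries the valuation $\xi$ to a valuation. Conversely, let $v$ be a valuation in $M$. By \eqref{EqV} with $n=1$, it is a cocone, so $v_X=h\,\xi_X$ for a unique morphism $h$. Applying \eqref{EqV} to the empty family out of $\1$ and to the projections of $X\times Y$ gives
\[
h\circ\top=v_{\1}=\top,\qquad
h\circ{\meet}\circ(\xi_X\times\xi_Y)=v_{X\times Y}={\meet}\circ(h\times h)\circ(\xi_X\times\xi_Y).
\]
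By \eqref{EqEpic}, $h$ is a homomorphism.
\end{proof}

The structure \eqref{EqMeet} is the one defined in \cite[Proposition 3.27]{Hor24}.

\section{Internal parameterization of hyperconnected quotients}\label{SecMain}

We can now state the theorem together with its bijections. Internal filters are defined in Appendix \ref{AppFilter}.

\begin{theorem}[Hora]\label{MainTheorem}
Suppose that a topos $\E$ admits a local state classifier $\Xi$, as every Grothendieck topos does. Then there are bijections between
\begin{enumerate}
    \item the hyperconnected quotients of $\E$,
    \item the internal filters of $\Xi$, and
    \item the internal semilattice homomorphisms $\Xi\to\Omega$.
\end{enumerate}
A filter $F$ corresponds to its characteristic morphism, and to the full subcategory of those $X$ for which $\xi_X$ factors through $F$. The coreflection of an arbitrary object $X$ into this subcategory is $\xi_X^{-1}(F)\subob X$.
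\end{theorem}

\subsection{Valuations in the subobject classifier}

In terms of subobjects, a valuation in $\Omega$ is a choice of a subobject $GX\subseteq X$ for each $X$, such that
\begin{equation}\label{EqVOmega}
GX=f_1^{-1}(GX_1)\cap\dots\cap f_n^{-1}(GX_n) \tag{V$'$}
\end{equation}
for every monic family $(f_i\colon X\to X_i)_{i=1}^n$. The empty intersection is $X$.

\begin{proposition}[Valuations in $\Omega$ are hyperconnected quotients]\label{PropCorrespondence}
In any topos, $G\mapsto\Q_G=\{X\mid GX=X\}$ is a bijection from the valuations in $\Omega$ to the hyperconnected quotients. The inclusion $GX\subob X$ is the coreflection of $X$ into $\Q_G$.
\end{proposition}
\begin{proof}
Let $G$ be a valuation. We use \eqref{EqVOmega} three times.
\begin{itemize}
    \item If every $X_i$ is in $\Q_G$, it gives $GX=X$. So $\Q_G$ is closed under monic families, and in particular is replete.
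    \item For the inclusion $GX\subob X$, it gives $G(GX)=GX$. So $GX\in\Q_G$.
    \item For $(\id_Y,f)$, with $f\colon Y\to X$ and $Y\in\Q_G$, it gives $Y=Y\cap f^{-1}(GX)$. So $f$ factors through $GX\subob X$, necessarily uniquely.
\end{itemize}
Thus $GX\subob X$ is a coreflection, and $\Q_G$ is a hyperconnected quotient by Lemma \ref{LemRecognition}. Since coreflections are unique up to isomorphism over $X$, the subcategory $\Q_G$ determines $G$. This proves injectivity.

For surjectivity, let $\Q$ be a hyperconnected quotient. By Lemma \ref{LemRecognition}, its coreflections define subobjects $GX\subseteq X$, and $GX=X$ exactly when $X\in\Q$. It remains to check \eqref{EqVOmega}. Let $S$ be its right-hand side. Since $GX\in\Q$, the restriction of each $f_i$ to $GX$ factors through $GX_i$, so $GX\subseteq S$. The restrictions $S\to GX_i$ of the $f_i$ form a monic family, so $S\in\Q$, and hence $S\subseteq GX$.
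\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{MainTheorem}]
Grothendieck toposes satisfy the hypothesis by Proposition \ref{PropExistence}. Lemma \ref{LemFilter}, Proposition \ref{PropUniversal} with $M=\Omega$, and Proposition \ref{PropCorrespondence} give, in turn, bijections
\begin{align*}
\{\text{internal filters of }\Xi\}
&\cong\{\text{homomorphisms }\Xi\to\Omega\}\\
&\cong\{\text{valuations in }\Omega\}\\
&\cong\{\text{hyperconnected quotients of }\E\}.
\end{align*}
They send $F$ to its characteristic morphism, then to the valuation $GX=\xi_X^{-1}(F)$, and then to $\Q_G$.
\end{proof}

\section{Examples}\label{SecExamples}

The first example recovers a calculation of \cite{Hor24} from our construction.

\begin{example}[Group actions]
For right actions of a group $\Gamma$, take $\Gamma$ itself as the generator. Then $B=\coprod_H H\backslash\Gamma$, where $H$ ranges over the subgroups. Monomorphisms preserve stabilizers, and two points with the same stabilizer $H$ are the images of the coset $H$ under two monomorphisms $H\backslash\Gamma\subob B$. So $q$ identifies two points exactly when their stabilizers agree.

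Hence $\Xi$ is the set of subgroups under conjugation, $\xi_X=\Stab$, and \eqref{EqV} is equation \eqref{EqStab}. The hyperconnected quotients correspond to the filters of subgroups that are closed under conjugation.
\end{example}

The second shows that Proposition \ref{PropCorrespondence} can be used without $\Xi$.

\begin{example}[Finite group actions]
The topos of finite $\Gamma$-sets need not have a local state classifier; $\Gamma=\mathbb{Z}$ is a counterexample given in \cite{Hor24}. Let $G$ be a valuation in $\Omega$. Applying \eqref{EqVOmega} to the embedding of an orbit shows that whether $x\in GX$ depends only on $\Stab(x)$. So $G$ is given by a set $\Phi$ of subgroups of finite index, closed under conjugation. By \eqref{EqStab}, condition \eqref{EqVOmega} says that $\Gamma\in\Phi$, and that $H\cap K\in\Phi$ if and only if $H,K\in\Phi$. Thus the hyperconnected quotients correspond to the conjugation-closed filters of subgroups of finite index.
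\end{example}

\section{Conclusions}\label{SecConclusion}

The proof separates Hora's theorem into independent parts. Generators and small colimits are needed only to construct $\Xi$ (Proposition \ref{PropExistence}). The universal property of $\Xi$ as a semilattice uses only cartesian closedness (Proposition \ref{PropUniversal}). The classification of hyperconnected quotients by valuations holds in every topos (Proposition \ref{PropCorrespondence}), and a local state classifier serves to represent these valuations by single morphisms.

\appendix
\section{Internal filters}\label{AppFilter}

A \emph{filter} of an ordinary semilattice is an upward closed subset that contains $\top$ and is closed under $\meet$. Equivalently, it contains $\top$, and it contains $a\meet b$ if and only if it contains both $a$ and $b$.

\begin{definition}[Internal filter]
A subobject $F$ of an internal semilattice $M$ is an \emph{internal filter} if, for every object $T$, the morphisms $T\to M$ that factor through $F$ form a filter of the semilattice $\E(T,M)$.
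\end{definition}

This is the diagrammatic definition of \cite[Appendix A]{Hor24} read on generalized elements, as in \cite{Hor25}.

\begin{lemma}[Filters and homomorphisms]\label{LemFilter}
A subobject $F$ of an internal semilattice $M$ in a topos is an internal filter if and only if its characteristic morphism $\chi\colon M\to\Omega$ is a homomorphism.
\end{lemma}
\begin{proof}
The morphism $\chi$ preserves $\top$ exactly when $\top$ factors through $F$. It preserves $\meet$ exactly when $\chi\circ{\meet}$ and ${\meet}\circ(\chi\times\chi)$ classify the same subobject of $M\times M$. A morphism $\langle a,b\rangle\colon T\to M\times M$ factors through the first of these subobjects if and only if $a\meet b$ factors through $F$. It factors through the second if and only if both $a$ and $b$ factor through $F$. Since a subobject is determined by the morphisms that factor through it, the claim follows from the second description of filters above.
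\end{proof}

\end{document}
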